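\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[british]{babel}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\conv}{conv}

\title[Commensurators via the pumping lemma]{Commensurators in biautomatic groups via the pumping lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Biautomatic groups, commensurators, rational subgroups, pumping lemma}

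\begin{document}

\begin{abstract}
We give a short proof of Valiunas's theorem that if $H$ is a finitely generated abelian subgroup of a biautomatic group, then the commensurator of $H$ has finite image in the abstract commensurator of $H$. After passing to a suitable double centraliser, we use the pumping lemma to find a convex polytope whose vertices are permuted by the commensurator. The proof starts from the definition of a biautomatic structure and assumes no results about automatic groups.
\end{abstract}
\maketitle

\section{Introduction}

A biautomatic structure on a group is a regular language of normal forms which change only slightly when an element is multiplied by a generator on either side. Since the work of D.~B.~A.~Epstein et al.\ \cite{epstein} and of S.~M.~Gersten and H.~B.~Short \cite{gersten-short}, abelian subgroups have been a basic source of obstructions to the existence of such a structure.

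I.~J.~Leary and A.~Minasyan \cite{leary-minasyan} found an obstruction of this kind that applies even to some CAT(0) groups. For $A \in GL_n(\Q)$ and a subgroup $L$ of finite index in $\Z^n \cap A^{-1}(\Z^n)$, let $G(A,L)$ be the HNN-extension of $\Z^n$ whose stable letter conjugates each $\mathbf{v} \in L$ to $A\mathbf{v}$. By \cite[Theorem~1.1]{leary-minasyan}, this group is biautomatic exactly when $A$ has finite order, and is CAT(0) exactly when $A$ is conjugate over $\R$ to an orthogonal matrix. M.~Valiunas later proved that the obstruction persists in every larger group.

\begin{thm}[{\cite[Theorem~1.1]{valiunas}}] \label{thm:cor}
The group $G(A,L)$ embeds in some biautomatic group precisely when $A$ has finite order. Consequently, some CAT(0) groups embed in no biautomatic group.
\end{thm}

Behind this lies a general theorem. Write $\Comm_G(H)$ for the commensurator of a subgroup $H \leq G$, and $\Comm(H)$ for its abstract commensurator. Conjugation defines a homomorphism from the former to the latter; see Section~\ref{ssec:comm}. The purpose of this paper is to give a simpler proof of the following result.

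\begin{thm}[{\cite[Theorem~1.2]{valiunas}}] \label{thm:main}
For every finitely generated abelian subgroup $H$ of a biautomatic group $G$, the homomorphism $\Comm_G(H) \to \Comm(H)$ has finite image. Its kernel is therefore a normal subgroup of finite index in $\Comm_G(H)$, each of whose elements centralises a finite-index subgroup of $H$.
\end{thm}

Theorem~\ref{thm:cor} follows as in \cite{valiunas}. In any group containing $G(A,L)$, the stable letter commensurates $\Z^n$ and maps to $A \in GL_n(\Q) \cong \Comm(\Z^n)$. If that group is biautomatic, then $A$ has finite order by Theorem~\ref{thm:main}. The remaining assertions follow from the result of Leary and Minasyan quoted above, since the rotation through $\arccos(3/5)$ is a rational matrix of infinite order.

For quasiconvex $H$, Theorem~\ref{thm:main} is due to Leary and Minasyan \cite[Theorem~1.2]{leary-minasyan}. They construct an action of the commensurator on the boundary of an induced biautomatic structure on $H$, show that this boundary is finite, and analyse the kernel of the action. The only earlier proof of the general case that we know of is the one in \cite{valiunas}. It places $H$, up to finite index, in a quasiconvex free abelian subgroup, and uses the structure of regular languages of polynomial growth to approximate the lengths of normal forms there by a piecewise linear function. This function is then restricted to the span of $H$, and the restriction is shown to have finitely many linear symmetries. For commensurators of abelian subgroups in other non-positively curved groups, see \cite{huang-prytula,azuelos-hagen}.

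Our proof rests on two observations. The first is that there is no need to determine the lengths of normal forms. If the normal forms of the elements of an abelian subgroup form a regular language, then the pumping lemma supplies finitely many vectors, and two one-sided estimates show that their convex hull is invariant under the commensurator. This gives a short proof of the quasiconvex case. The second is that there is no need to restrict anything to $H$. If a finite-index subgroup $K \leq H$ is chosen so that $C_G(C_G(K))$ has least possible rank, then $\Comm_G(H)$ commensurates the whole of $C_G(C_G(K))$. As a result we use no boundaries, induced or finite-to-one structures, growth estimates, or decompositions into polyhedral cones. From convex geometry we need only that a polytope is the convex hull of its finitely many vertices.

Several ingredients are borrowed. Lemmas~\ref{lem:length} and~\ref{lem:centraliser} are standard, as is the finite generation of rational subgroups \cite{epstein,gersten-short}; we include their short proofs. Loops in automata have been used to study abelian groups and subgroups in \cite{neumann-shapiro,mosher,leary-minasyan}. From \cite{valiunas} we take the use of a double centraliser, the normalisation of a loop by its length, the comparison of the normal forms of $h^k$ and $gh^kg^{-1}$ for large $k$, and the plan of deducing finiteness from an invariant polyhedral object. Taking the convex hull of normalised loops is familiar from the theory of rotation sets of subshifts of finite type \cite{ziemian}. Abelian subgroups of extremal rank also occur in \cite{wise-woodhouse}, where the rank is maximised.

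Section~\ref{sec:prelim} contains the definitions and the two standard lemmas. We construct the polytope in Section~\ref{sec:polytope}, and complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Preliminaries} \label{sec:prelim}

The centraliser of $S$ in $G$ is denoted by $C_G(S)$. The \emph{rank} of a finitely generated abelian group $B$ is $\dim(B \otimes \R)$. A subgroup of $B$ has finite index if and only if it has the same rank as $B$.

\subsection{Commensurators} \label{ssec:comm}

For $H \leq G$, the \emph{commensurator} $\Comm_G(H)$ is the group of those $g \in G$ such that $H \cap g^{-1}Hg$ and $H \cap gHg^{-1}$ are of finite index in $H$. The \emph{abstract commensurator} $\Comm(H)$ is the group of isomorphisms between finite-index subgroups of $H$, two being identified if they agree on a finite-index subgroup. Sending $g$ to the class of $h \mapsto ghg^{-1}$ defines a homomorphism $\Comm_G(H) \to \Comm(H)$. Its kernel, denoted by $\Comm^0_G(H)$, consists of the elements that centralise a finite-index subgroup of $H$. Our task is thus to show that $\Comm_G^0(H)$ has finite index in $\Comm_G(H)$.

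Let $B \leq G$ be finitely generated abelian, and let $\varphi\colon B \to B \otimes \R$ be the map $h \mapsto h \otimes 1$. The inclusion of a finite-index subgroup in $B$ becomes an isomorphism after tensoring with $\R$. Hence there is a homomorphism $\Theta\colon \Comm_G(B) \to GL(B \otimes \R)$ determined by
\begin{equation} \label{eq:theta}
\Theta(g)\varphi(h) = \varphi(ghg^{-1}) \qquad \text{for } h \in B \cap g^{-1}Bg.
\end{equation}
We have $\ker\Theta \leq \Comm_G^0(B)$. Indeed, let $e$ be the order of $\ker\varphi$, the torsion subgroup of $B$. If $g \in \ker\Theta$, then $(ghg^{-1})^e = h^e$ for all $h \in B \cap g^{-1}Bg$, and these powers $h^e$ form a finite-index subgroup of $B$.

\subsection{Biautomatic groups} \label{ssec:biauto}

Let $Y$ be a finite generating set of a group $G$, with $1 \in Y = Y^{-1}$, and let $|g|_Y$ be the word length of $g \in G$. For a word $U \in Y^*$, we write $|U|$ for its length, $\overline{U}$ for the element it represents, and $U(t)$ for its prefix of length $\min\{t,|U|\}$.

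A language $\mathcal{L} \subseteq Y^*$ is \emph{regular} if it is recognised by a deterministic finite state automaton. We use two textbook facts. First, a finite intersection of regular languages is regular. Second, by the \emph{pumping lemma}, a regular language $\mathcal{L}$ has a \emph{pumping length} $p \geq 1$: every word of $\mathcal{L}$ of length at least $p$ can be written as $UVW$, where $|UV| \leq p$, $|V| \geq 1$ and $UV^kW \in \mathcal{L}$ for all $k \geq 0$.

\begin{defn} \label{defn:biauto}
Let $\M \subseteq Y^*$ be a regular language containing a representative of every element of $G$. The pair $(Y,\M)$ is a \emph{biautomatic structure} if there is $\lambda \geq 1$ such that
\begin{equation} \label{eq:ft}
\left| \overline{U(t)}^{-1} \, x \, \overline{V(t)} \right|_Y \leq \lambda \qquad \text{for all } t \in \Z_{\geq 0}
\end{equation}
whenever $U,V \in \M$ and $x,y \in Y$ satisfy $\overline{U} = x\overline{V}y$. A group admitting such a structure is \emph{biautomatic}.
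\end{defn}

From now on we fix a biautomatic structure $(Y,\M)$ on $G$, and we put
\[
\ell(g) := \min \{ |U| \mid U \in \M, \ \overline{U} = g \}.
\]

\begin{lem}[cf.\ {\cite[Lemma~2.3.9]{epstein}}] \label{lem:length}
There is $\kappa \geq 0$ such that $\ell(agb) \leq \ell(g) + \kappa(|a|_Y+|b|_Y)$ for all $a,b,g \in G$.
\end{lem}

\begin{proof}
Fix an automaton recognising $\M$, and let $\kappa$ be its number of states multiplied by the number of elements in a ball of radius $\lambda$ in $G$. By induction, it suffices to show that $\ell(xgy) \leq \ell(g)+\kappa$ for $x,y \in Y$.

Let $U$ and $V$ be shortest words in $\M$ representing $xgy$ and $g$, respectively. By \eqref{eq:ft}, for $t \geq |V|$ the element $\overline{U(t)}$ lies in the ball of radius $\lambda$ about $xg$. So if $|U| > |V|+\kappa$, then two distinct prefixes of $U$ represent the same element and lead to the same state. Deleting the part of $U$ between their ends gives a shorter word in $\M$ representing $xgy$, a contradiction.
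\end{proof}

\subsection{Rational subgroups} \label{ssec:rational}

Following \cite{gersten-short}, we call a subgroup $K \leq G$ \emph{rational} if the language
\[
\M_K := \{ U \in \M \mid \overline{U} \in K \}
\]
is regular. Gersten and Short show that this is equivalent to quasiconvexity with respect to $\M$, but we will not need that fact.

\begin{lem}[cf.\ {\cite[Proposition~4.3]{gersten-short}}] \label{lem:centraliser}
The centraliser of a finitely generated subgroup of $G$ is rational.
\end{lem}

\begin{proof}
By taking finite intersections, it suffices to treat $C_G(g)$ for one element $g = y_1 \cdots y_n$, where $y_i \in Y$. Consider the automaton whose states are the elements $b \in G$ with $|b|_Y \leq \lambda n$, with an edge labelled $y \in Y$ from $b$ to $y^{-1}by$ whenever both are states, and with $g$ as its starting state and only accept state. Every word it accepts represents an element of $C_G(g)$.

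Conversely, let $U \in \M_{C_G(g)}$. For $0 \leq i \leq n$, choose $U_i \in \M$ representing the element $(y_1 \cdots y_i)^{-1} \overline{U} (y_1 \cdots y_i)$, with $U_0 = U_n = U$. Then
\[
\overline{U(t)}^{-1} g \, \overline{U(t)} = \left( \overline{U_0(t)}^{-1} y_1 \overline{U_1(t)} \right) \cdots \left( \overline{U_{n-1}(t)}^{-1} y_n \overline{U_n(t)} \right)
\]
is a state for every $t$, by \eqref{eq:ft}, and so $U$ is accepted. Thus $\M_{C_G(g)}$ is the intersection of $\M$ with the language of this automaton.
\end{proof}

\section{A polytope associated to a rational abelian subgroup} \label{sec:polytope}

We begin by translating the pumping lemma into a statement about group elements. The subgroup in the next lemma need not be abelian.

\begin{lem} \label{lem:pump}
Let $K \leq G$ be rational. There exist elements $z_1,\ldots,z_m \in K$, positive integers $d_1,\ldots,d_m$, a finite set $F \subseteq K$ and a constant $c \geq 0$ such that
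\begin{enumerate}
\item \label{it:up} $\ell(z_j^k) \leq kd_j + c$ for all $j$ and all $k \geq 0$; and
\item \label{it:down} every $h \in K$ is a product $z_{j_1} \cdots z_{j_s} f$ with $s \geq 0$, $f \in F$ and $d_{j_1} + \cdots + d_{j_s} \leq \ell(h)$.
\end{enumerate}
In particular, $K$ is finitely generated.
\end{lem}

\begin{proof}
Let $p$ be a pumping length for $\M_K$, and let $F$ be the set of elements represented by words in $\M_K$ of length less than $p$. List the finitely many pairs of words $(U_j,V_j)$ with $|U_jV_j| \leq p$ and $|V_j| \geq 1$ for which some word $W_j$ satisfies $U_jV_j^kW_j \in \M_K$ for all $k \geq 0$. Put $z_j := \overline{U_j} \; \overline{V_j} \; \overline{U_j}^{-1}$ and $d_j := |V_j|$. For every word $W$ and every $k \geq 0$ we have
\begin{equation} \label{eq:pump}
\overline{U_jV_j^kW} = z_j^k \, \overline{U_jW}.
\end{equation}

Take $W = W_j$. The case $k = 1$ of \eqref{eq:pump} shows that $z_j \in K$. For general $k$, Lemma~\ref{lem:length} gives $\ell(z_j^k) \leq kd_j + (1+\kappa)|U_jW_j|$, which proves \ref{it:up}.

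For \ref{it:down}, start with a word in $\M_K$ of length $\ell(h)$ representing $h$. If its length is at least $p$, then by the pumping lemma it equals $U_jV_jW$ for some $j$ and some $W$ with $U_jW \in \M_K$. The word $U_jW$ is shorter by $d_j$, and $h = z_j \overline{U_jW}$ by \eqref{eq:pump}. Repeat this step with $U_jW$, and continue until the remaining word has length less than $p$.
\end{proof}

When the subgroup is abelian, part~\ref{it:down} confines its elements to dilates of a polytope, up to bounded error. Part~\ref{it:up} then prevents conjugation from moving a vertex out of that polytope.

\begin{prop}[cf.\ {\cite[Theorem~1.2]{leary-minasyan}}] \label{prop:rational}
If $B \leq G$ is rational and abelian, then $\Comm_G^0(B)$ has finite index in $\Comm_G(B)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:pump} to $B$. In particular $B$ is finitely generated, so we have the maps $\varphi$ and $\Theta$ of Section~\ref{ssec:comm}. Define
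\[
\mathbf{v}_j := \varphi(z_j)/d_j \qquad \text{and} \qquad P := \conv\{ \mathbf{0},\mathbf{v}_1,\ldots,\mathbf{v}_m \} \subseteq B \otimes \R.
\]
By Lemma~\ref{lem:pump}\ref{it:down}, the $z_j$ generate a finite-index subgroup of $B$, so $P$ spans $B \otimes \R$. The same statement gives $\varphi(h) = d_{j_1}\mathbf{v}_{j_1} + \cdots + d_{j_s}\mathbf{v}_{j_s} + \varphi(f)$ with $d_{j_1} + \cdots + d_{j_s} \leq \ell(h)$. Since $P$ is convex and contains $\mathbf{0}$, it follows that
\begin{equation} \label{eq:dilate}
\varphi(h) \in rP + \varphi(F) \qquad \text{whenever } h \in B \text{ and } r \geq \ell(h).
\end{equation}

Fix $g \in \Comm_G(B)$ and an index $j$, and put $c' := c + 2\kappa|g|_Y$. Lemmas~\ref{lem:length} and~\ref{lem:pump}\ref{it:up} give $\ell(gz_j^kg^{-1}) \leq kd_j + c'$ for all $k \geq 0$. For infinitely many $k \geq 1$, the power $z_j^k$ lies in the finite-index subgroup $B \cap g^{-1}Bg$ of $B$. For these $k$, \eqref{eq:theta} and \eqref{eq:dilate} yield
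\[
kd_j \, \Theta(g)\mathbf{v}_j = \varphi(gz_j^kg^{-1}) \in (kd_j + c')P + \varphi(F).
\]
Divide by $kd_j+c'$ and let $k \to \infty$. As $F$ is finite and $P$ is closed, we get $\Theta(g)\mathbf{v}_j \in P$.

Hence $\Theta(g)P \subseteq P$, and applying this to $g^{-1}$ gives $\Theta(g)P = P$. So $\Comm_G(B)$ permutes the finitely many vertices of $P$, and a finite-index subgroup fixes all of them. The vertices span $B \otimes \R$, so this subgroup lies in $\ker\Theta \leq \Comm_G^0(B)$.
\end{proof}

\begin{rmk}
Normalised loops like the $\mathbf{v}_j$ also appear in \cite[Section~4]{valiunas}, where they generate cones related to the Neumann--Shapiro triangulation of a sphere \cite{neumann-shapiro}. That construction needs the generators of each cone to be linearly independent, the cones to cover the space, and the linear functions on them to agree on overlaps. In return it determines the lengths of normal forms up to bounded error, which our argument does not do. Taking the convex hull forgets which loops can occur in the same word, and this is why none of the three verifications arises here.
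\end{rmk}

\begin{ex}
Let $G = B = \Z^2$, with basis $x,y$ and normal forms $x^ay^b$ for $a,b \in \Z$. Each $V_j$ is a power of one of the letters $x^{\pm1},y^{\pm1}$, and all four letters occur. Thus $P$ is the square with vertices $(\pm1,0)$ and $(0,\pm1)$.
\end{ex}

\section{The proof of Theorem~\ref{thm:main}} \label{sec:proof}

It remains to replace $H$ by a rational abelian subgroup without losing any of its commensurator.

\begin{lem} \label{lem:hull}
Let $H \leq G$ be finitely generated abelian. There is a rational abelian subgroup $B \leq G$ that contains a finite-index subgroup of $H$ and satisfies $\Comm_G(H) \leq \Comm_G(B)$.
\end{lem}

\begin{proof}
For a subgroup $K \leq G$, write $\widehat{K} := C_G(C_G(K))$. Then $K \leq \widehat{K}$, and the operation $K \mapsto \widehat{K}$ preserves inclusions and commutes with conjugation. If $K$ is abelian, then $K \leq C_G(K)$, so $\widehat{K}$ is the centre of $C_G(K)$ and is abelian. If $K$ is finitely generated, then $C_G(K)$ is rational and finitely generated by Lemmas~\ref{lem:centraliser} and~\ref{lem:pump}; by the same lemmas, so is $\widehat{K}$.

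Among the finite-index subgroups $K \leq H$, choose one for which $B := \widehat{K}$ has least rank. Let $g \in \Comm_G(H)$. Then $K' := K \cap g^{-1}Kg$ has finite index in $H \cap g^{-1}Hg$, and hence in $H$. Moreover,
\[
\widehat{K'} \leq B \cap g^{-1}Bg \leq B.
\]
By the choice of $K$, the rank of $\widehat{K'}$ is at least that of $B$. Therefore $B \cap g^{-1}Bg$ has finite index in $B$. The same holds for $g^{-1}$, so $g \in \Comm_G(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be given by Lemma~\ref{lem:hull}. By Proposition~\ref{prop:rational}, the subgroup $\Comm_G(H) \cap \Comm_G^0(B)$ has finite index in $\Comm_G(H)$. Each of its elements centralises some finite-index subgroup $B' \leq B$. It therefore centralises $B' \cap H$, which has finite index in $B \cap H$ and hence in $H$. Thus $\Comm_G^0(H)$ has finite index in $\Comm_G(H)$.
\end{proof}

\begin{thebibliography}{ECH+92}

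\bibitem[AH26]{azuelos-hagen}
P.~Azuelos and M.~Hagen, \emph{Periodic quasiflats in hierarchically hyperbolic spaces}, preprint (2026), arXiv:2608.01513.

\bibitem[ECH+92]{epstein}
D.~B.~A.~Epstein, J.~W.~Cannon, D.~F.~Holt, S.~V.~F.~Levy, M.~S.~Paterson and W.~P.~Thurston, \emph{Word processing in groups}, Jones and Bartlett, Boston, MA, 1992.

\bibitem[GS91]{gersten-short}
S.~M.~Gersten and H.~B.~Short, \emph{Rational subgroups of biautomatic groups}, Ann.\ of Math.\ (2) \textbf{134} (1991), 125--158.

\bibitem[HP20]{huang-prytula}
J.~Huang and T.~Prytu{\l}a, \emph{Commensurators of abelian subgroups in CAT(0) groups}, Math.\ Z.\ \textbf{296} (2020), 79--98.

\bibitem[LM21]{leary-minasyan}
I.~J.~Leary and A.~Minasyan, \emph{Commensurating HNN extensions: nonpositive curvature and biautomaticity}, Geom.\ Topol.\ \textbf{25} (2021), 1819--1860.

\bibitem[Mos97]{mosher}
L.~Mosher, \emph{Central quotients of biautomatic groups}, Comment.\ Math.\ Helv.\ \textbf{72} (1997), 16--29.

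\bibitem[NS92]{neumann-shapiro}
W.~D.~Neumann and M.~Shapiro, \emph{Equivalent automatic structures and their boundaries}, Internat.\ J.\ Algebra Comput.\ \textbf{2} (1992), 443--469.

\bibitem[Val21]{valiunas}
M.~Valiunas, \emph{Commensurators of abelian subgroups of biautomatic groups}, arXiv:2104.13688 (2021).

\bibitem[WW17]{wise-woodhouse}
D.~T.~Wise and D.~J.~Woodhouse, \emph{A cubical flat torus theorem and the bounded packing property}, Israel J.\ Math.\ \textbf{217} (2017), 263--281.

\bibitem[Zie95]{ziemian}
K.~Ziemian, \emph{Rotation sets for subshifts of finite type}, Fund.\ Math.\ \textbf{146} (1995), 189--201.

\end{thebibliography}

\end{document}
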